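\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MaxSE}{\operatorname{MaxSE}}
\newcommand{\MeanSE}{\operatorname{MeanSE}}
\newcommand{\soft}{\operatorname{soft}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\amean}{a_{\mathrm{mean}}}
\newcommand{\amax}{a_{\mathrm{max}}}
\newcommand{\Cs}{C^\star}

\title{The Leading Constant of Pure Differentially Private Continual Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

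\begin{document}
\maketitle

\begin{abstract}
The optimal maximum and mean squared errors of $\epsilon$-differentially private continual counting are now known to have order $\epsilon^{-2}\log^3 n$. The smallest known coefficients of $\epsilon^{-2}\log_2^3 n$ are $0.0778$ and $0.0710$, respectively. Arkhipov and Kalinin obtained them from numerically optimized matrix factorizations with Laplace noise. We reduce both coefficients to $0.0333$. Our mechanism replaces Laplace noise by a nonlinear process with the same privacy guarantee and a smaller long-run variance. It is given in closed form and runs in $O(n)$ time and $O(\log n)$ space.
We also prove that the problem has a sharp leading constant. For one universal number $\Cs$, both optimal errors over all mechanisms equal $(\Cs+o(1))\epsilon^{-2}\log_2^3(n\min\{1,\epsilon\})$ whenever $1/n\ll\epsilon\ll\log n$, and online mechanisms attain this value. We give a variational formula for $\Cs$ and show that $\Cs\ge \log^3(2)/(8\pi^2)>0.0042$. Our explicit mechanism is therefore asymptotically within a factor of $8$ of the optimum. The numerical value of $\Cs$ remains open.
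\end{abstract}

\tableofcontents

\section{Introduction}

In continual counting \cite{dnpr,css}, bits $x_1,\ldots,x_n$ arrive one at a time, and after each arrival we must publish an estimate of their running sum. The whole transcript has to be differentially private \cite{dmns}. Many private streaming algorithms call such a counter as a subroutine and inherit its error.

Under pure differential privacy, the binary tree mechanism has squared error $O(\epsilon^{-2}\log^3 n)$. A sequence of works has lowered the constant in this bound, most recently that of Arkhipov and Kalinin \cite{ak}; see Table~\ref{tab:comparison}. All the mechanisms in that sequence add independent Laplace noise to linear measurements of the stream. They differ in the choice of the measurements and of the linear reconstruction.

We change the noise as well. In a hierarchy with branching factor $k$, Laplace noise accumulates as a random walk, and each level contributes variance of order $k$. We use an equally private noise process that mostly fluctuates inside a fixed window and only occasionally moves that window. This lowers the contribution of a level to order $k^{2/3}$, and the leading constant drops by more than half.

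On the other side, Harrison and Leeman \cite{hl} recently proved that $\Omega(\epsilon^{-2}\log^3 n)$ squared error is necessary for every mechanism. The leading constant is thus the main remaining question about these errors. It was not known whether the normalized optimal error converges, or whether its limit depends on $\epsilon$, on the error metric, or on the requirement to answer online. We show that it converges and that the limit depends on none of these.

\subsection{Problem Statement}

Let $T_n\in\R^{n\times n}$ have entries $(T_n)_{tj}=\mathbf 1\{j\le t\}$, so that $T_nx$ lists the prefix sums of $x$. For a randomized mechanism $\M:\{0,1\}^n\to\R^n$, we consider
\begin{align*}
\MaxSE(\M,n)&:=\max_{x\in\{0,1\}^n}\max_{t\in[n]}\E\big[(\M(x)_t-(T_nx)_t)^2\big],\\
\MeanSE(\M,n)&:=\max_{x\in\{0,1\}^n}\frac1n\,\E\|\M(x)-T_nx\|_2^2 .
\end{align*}
The expectations are over all the randomness of $\M$, and $\MeanSE\le\MaxSE$. A mechanism is \emph{online} if it produces its $t$-th output before reading $x_{t+1}$. Our upper bounds use online mechanisms, whereas our lower bounds allow $\M$ to read the entire stream first.

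The following notion takes the place of a matrix factorization.

\begin{definition}
A random vector $Z\in\R^m$ is \emph{admissible} if, for all $u\in\R^m$ and all Borel sets $E$,
\[
\Pr[Z+T_mu\in E]\le e^{\|u\|_1}\Pr[Z\in E].
\]
\end{definition}

Admissible noise $Z\in\R^n$ gives the private mechanism $x\mapsto T_nx+Z/\epsilon$. Taking infima over admissible $Z\in\R^m$, we put
\begin{equation}\label{eq:cstar}
\amean(m):=\inf_Z\frac1m\E\|Z\|_2^2,\qquad
\amax(m):=\inf_Z\max_{t\in[m]}\E Z_t^2,\qquad
\Cs:=\inf_{m\ge2}\frac{\amean(m)}{\log_2^3m}.
\end{equation}
Note that $\amean(m)$ is the value of a linear program in the law of $Z$.

\begin{table}[t]
\caption{Coefficients of $\epsilon^{-2}\log_2^3n$ for fixed $\epsilon$. The first four rows are taken from \cite{ak}.}
\label{tab:comparison}
\centering
\begin{tabular}{lcc}
\toprule
Method & MaxSE & MeanSE\\
\midrule
Binary tree \cite{dnpr,css} & $2$ & $1$\\
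$k$-ary tree with subtraction \cite{apst} & $0.2343$ & $0.1236$\\
Averaged $k$-ary tree with subtraction (see \cite{ak}) & $0.1171$ & $0.1171$\\
Optimized factorization \cite{ak} & $0.0778$ & $0.0710$\\
Tube noise (Theorem~\ref{thm:main}) & $\mathbf{0.0333}$ & $\mathbf{0.0333}$\\
\midrule
Optimum over all mechanisms (Theorem~\ref{thm:sharp}) & $\Cs$ & $\Cs$\\
Lower bound on $\Cs$ (Theorem~\ref{thm:bracket}) & $0.0042$ & $0.0042$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our contribution}

Our first result is a single explicit mechanism for both metrics.

\begin{theorem}[Main upper bound]\label{thm:main}
For all $n\ge2$ and $\epsilon>0$, there is an online $\epsilon$-differentially private mechanism $\M$ with
\[
\MeanSE(\M,n)\le\MaxSE(\M,n)\le\frac{0.0333\log_2^3n+O(\log^2n)}{\epsilon^2}.
\]
It stores $O(\log n)$ numbers and performs $O(n)$ operations in total.
\end{theorem}

Compared with \cite{ak}, the constant is smaller by a factor of more than $2.3$ for MaxSE and more than $2.1$ for MeanSE. The analysis can be checked by hand. Next, we show that \eqref{eq:cstar} is the optimal constant.

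\begin{theorem}[Sharp asymptotics]\label{thm:sharp}
Let $\epsilon=\epsilon(n)$ satisfy $n\epsilon\to\infty$ and $\epsilon=o(\log n)$, and put $N=n\min\{1,\epsilon\}$. With infima over all $\epsilon$-differentially private mechanisms,
\[
\inf_\M\MeanSE(\M,n)=(\Cs+o(1))\frac{\log_2^3N}{\epsilon^2},\qquad
\inf_\M\MaxSE(\M,n)=(\Cs+o(1))\frac{\log_2^3N}{\epsilon^2}.
\]
Both values are attained, up to the $o(1)$ term, by an online mechanism whose noise is independent of the input.
\end{theorem}

The range of $\epsilon$ cannot be extended to $\epsilon=\log n$. There, adding two-sided geometric noise to each bit already gives squared error $O(ne^{-\epsilon})=O(1)$, while the formula has order $\log n$.

\begin{theorem}[Bounds on the constant]\label{thm:bracket}
We have $\displaystyle 0.0042<\frac{\log^32}{8\pi^2}\le \Cs<0.0333$.
\end{theorem}

We do not determine the value of $\Cs$, and we have no rate for the $o(1)$ term in Theorem~\ref{thm:sharp}. Closing the remaining factor, which is below $8$, is an open problem.

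\subsection{Related Work}

\paragraph{Upper bounds.}
The binary tree mechanism \cite{dnpr,css} was refined through larger branching factors \cite{qyl}, better reconstruction \cite{honaker}, and $k$-ary trees with subtraction \cite{apst}. These are instances of the matrix mechanism \cite{li}, which factors $T_n=LR$ and adds Laplace noise to $Rx$. Arkhipov and Kalinin \cite{ak} optimize factorizations of $T_{1024}$ numerically and extend them to all $n$ by a recursion. To our knowledge, their constants are the best previously known. Non-Laplace additive noise for pure privacy has been studied for other queries, notably in the $K$-norm mechanism \cite{ht}.

\paragraph{Lower bounds.}
The order $\epsilon^{-2}\log^3n$ was shown to be necessary for $0/1$ factorizations in \cite{ak} and for all real factorizations by Bhowmik and Hasan \cite{bh}; see also \cite{lmw}. Harrison and Leeman \cite{hl} proved it for all mechanisms, in the form $c\,\epsilon^{-2}\log^3(n\epsilon)$ for $\epsilon\le1$ with an unspecified universal $c>0$. Bairaktari, Dahl, and Larsen \cite{bdl} and, concurrently, \cite{hl} settled the order of the expected $\ell_\infty$ error. Our lower bound is new in its constant, not in its order. Like \cite{dnpr,hl}, we hide a step of height $\Theta(\epsilon^{-1}\log n)$ and argue that an accurate mechanism reveals too much about its location. In place of a tree decoder, we use an entropy identity for harmonic functions.

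\paragraph{Approximate differential privacy.}
With Gaussian noise, the best factorizations are known including their leading constant \cite{fhu,huu}. The bounds of \cite{hl} give the optimal order for $(\epsilon,\delta)$-privacy. We treat only $\delta=0$.

\subsection{Preliminaries}

\paragraph{Notation.}
We write $\log$ for the natural logarithm, $e_i$ for the standard basis vectors, and $y_+=\max\{y,0\}$. For a sequence $y$ indexed by consecutive integers, $\widetilde y$ is its piecewise linear interpolant.

\paragraph{Differential privacy.}
A mechanism is $\epsilon$-differentially private if $\Pr[\M(x)\in E]\le e^\epsilon\Pr[\M(x')\in E]$ for all Borel $E$ and all streams $x,x'$ that differ in one bit. We will use the following basic properties of admissible noise.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] If $Z\in\R^n$ is admissible, then $x\mapsto T_nx+Z/\epsilon$ is online and $\epsilon$-differentially private.
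\item[(b)] Translates and mixtures of admissible vectors are admissible. So is any vector with a positive density $p$ such that $|\log p(z+sT_me_i)-\log p(z)|\le s$ for all $z$, $i$, and $s>0$.
\item[(c)] Suppose that $T_n=\sum_\ell L_\ell T_{m_\ell}R_\ell$, a finite sum, and that $\sum_\ell\|R_\ell u\|_1\le\lambda\|u\|_1$ for all $u$. If $W^{(\ell)}\in\R^{m_\ell}$ are independent and admissible, then $\lambda\sum_\ell L_\ell W^{(\ell)}$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the definition with $u=\epsilon(x-x')$. The noise does not depend on $x$, so the mechanism is online. Part (b) follows from the definition, changing one coordinate of $u$ at a time in the last claim. For (c), adding $T_nu$ to the sum is the same as adding $T_{m_\ell}R_\ell u/\lambda$ to each $W^{(\ell)}$. Perform these shifts one at a time, conditioning on the other vectors. The probability of any event grows by a factor of at most $\prod_\ell e^{\|R_\ell u\|_1/\lambda}\le e^{\|u\|_1}$.
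\end{proof}

By (b), the infima in \eqref{eq:cstar} may be restricted to centered $Z$. The Laplace matrix mechanism is the case of (c) in which every $m_\ell=1$ and every $W^{(\ell)}$ is Laplace.

\section{Upper bound construction}\label{sec:upper}

We state the general bound first. For an odd integer $k\ge3$ and a real $b\ge1$, let
\begin{gather}
\alpha_k=\frac{k-1}{6}-\frac{k^2-1}{36k}-\frac{(k^2-1)^2}{96k^3},\qquad
\mu_k=\frac23-\frac5{6k}+\frac1{6k^3},\label{eq:alphamu}\\
Q(k,b)=\frac2b\,\alpha_k+\frac{b^3-1}{3b}\,\mu_k.\label{eq:Q}
\end{gather}

\begin{theorem}\label{thm:general}
For every $n\ge2$, Construction~\ref{con:main} below gives an admissible $Z\in\R^n$ with
\[
\max_{t\in[n]}\E Z_t^2\le\frac{Q(k,b)}{\log_2^3k}\,\log_2^3n+O_{k,b}(\log^2n).
\]
\end{theorem}

The construction has two ingredients: a noise process for a single level, and a decomposition of the prefix sums into levels. We begin with the noise. Put $c=b-1$ and
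\[
\clip(y)=\max\{-c,\min\{c,y\}\},\qquad \soft(y)=y-\clip(y).
\]

\begin{definition}
Let $\xi_1,\ldots,\xi_m$ be independent, each with density $\frac1{2b}e^{-|\soft(y)|}$. The \emph{tube noise} $W\in\R^m$ is defined by $f_0=0$ and
\[
W_j=f_{j-1}+\xi_j,\qquad f_j=f_{j-1}+\soft(\xi_j).
\]
\end{definition}

One can picture a tube of radius $c$ with center $f$. With probability $1-1/b$, the next point is uniform inside the tube. Otherwise it overshoots a wall by a standard exponential amount and drags the tube along. For $b=1$, this is the usual random walk with Laplace steps. The key fact is that widening the tube costs no privacy.

\begin{lemma}\label{lem:tube}
Tube noise is admissible.
\end{lemma}

\begin{proof}
The map $\xi\mapsto W$ is a bijection, and $W_j-\xi_j$ depends only on $\xi_1,\ldots,\xi_{j-1}$. Hence it preserves Lebesgue measure, and $W$ has density
\[
p(w)=(2b)^{-m}\exp\Big(-\sum_j|\soft(\xi_j)|\Big),
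\]
where $\xi_j=w_j-f_{j-1}$ and $f_j$ are now computed recursively from $w$.

Let $w'=w+sT_me_i$ with $s>0$, and let $\xi',f'$ be computed from $w'$. Nothing changes before index $i$. For $j\ge i-1$, let $\gamma_j=s-(f'_j-f_j)$ be the part of the shift that the tube has not yet absorbed. Then $\gamma_{i-1}=s$, and for $j\ge i$,
\[
\xi'_j=\xi_j+\gamma_{j-1},\qquad \gamma_{j-1}-\gamma_j=\soft(\xi_j+\gamma_{j-1})-\soft(\xi_j).
\]
Since $\soft$ is nondecreasing and $1$-Lipschitz, induction gives $0\le\gamma_j\le\gamma_{j-1}$. Therefore
\[
|\log p(w')-\log p(w)|\le\sum_{j\ge i}|\soft(\xi'_j)-\soft(\xi_j)|=\sum_{j\ge i}(\gamma_{j-1}-\gamma_j)\le s,
\]
and Lemma~\ref{lem:basic}(b) applies.
\end{proof}

In second moments, tube noise behaves like a slower random walk plus white noise.

\begin{lemma}\label{lem:var}
Tube noise is centered. If $\nu\in\R^m$ and $\sum_i\nu_i=0$, then
\[
\E\langle\nu,W\rangle^2=\frac2b\Big(-\frac12\sum_{i,j}\nu_i\nu_j|i-j|\Big)+\frac{b^3-1}{3b}\,\|\nu\|_2^2 .
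\]
\end{lemma}

\begin{proof}
The law of $\xi_j$ is symmetric and $\soft$ is odd, so $W$ is centered. Direct integration gives
\[
\E\soft(\xi)^2=\frac2b,\qquad \E[\soft(\xi)\clip(\xi)]=\frac cb,\qquad \E\clip(\xi)^2=\frac{c^2+c^3/3}{b}.
\]
The last two quantities add up to $\frac{b^3-1}{3b}$. For $i<j$, the difference
\[
W_j-W_i=\xi_j+\sum_{i<l<j}\soft(\xi_l)-\clip(\xi_i)
\]
is a sum of independent centered terms. Writing $\xi_j=\soft(\xi_j)+\clip(\xi_j)$, we obtain
\[
\E(W_j-W_i)^2=\frac2b(j-i)+2\cdot\frac{b^3-1}{3b}.
\]
Since $\nu$ sums to zero, $\langle\nu,W\rangle^2=-\frac12\sum_{i\ne j}\nu_i\nu_j(W_i-W_j)^2$ and $\sum_{i\ne j}\nu_i\nu_j=-\|\nu\|_2^2$. The formula follows.
\end{proof}

We turn to the decomposition into levels. Let $r=(k-1)/2$. For $y:\Z\to\R$, define its block averages and its detail function by
\[
(Ay)(j)=\frac1k\sum_{|i|\le r}y(kj+i),\qquad (\D y)(s)=\widetilde y(s)-\widetilde{Ay}(s/k)\quad(s\in\R).
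\]
For all integers $t$ and $h\ge1$, telescoping gives
\begin{equation}\label{eq:pyramid}
y(t)=\sum_{\ell=0}^{h-1}(\D A^\ell y)(t/k^\ell)+\widetilde{A^hy}(t/k^h).
\end{equation}
We apply this identity to the prefix sums and perturb each sequence $A^\ell y$ with its own tube noise. A random shift of time equalizes the error over $t$.

\begin{construction}\label{con:main}
Let $h=\lceil\log_kn\rceil$, and draw $U$ uniformly from $\{0,\ldots,k^h-1\}$. Put
\[
t^-_\ell=\lfloor (U+1)/k^\ell\rfloor,\qquad t^+_\ell=\lceil (U+n)/k^\ell\rceil .
\]
Let $I_\ell=\{kt^-_{\ell+1}-r,\ldots,kt^+_{\ell+1}+r\}$ for $0\le\ell<h$, and let $I_h=\{0,1,2\}$. Draw independent tube noises $W^{(\ell)}$ indexed by $I_\ell$. For $t\in[n]$, set
\begin{equation}\label{eq:Z}
Z_t=(h+1)\left[\sum_{\ell=0}^{h-1}(\D W^{(\ell)})\Big(\frac{t+U}{k^\ell}\Big)+\widetilde{W^{(h)}}\Big(\frac{t+U}{k^h}\Big)\right].
\end{equation}
\end{construction}

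The interval $I_\ell$ contains every index of $W^{(\ell)}$ that \eqref{eq:Z} uses.

For real $s$, write $(\D y)(s)=\langle\nu_s,y\rangle$. The coefficients $\nu_s$ sum to zero, because $\D$ annihilates constants. Let $q(s)$ be the right-hand side of Lemma~\ref{lem:var} for $\nu=\nu_s$. The function $q$ is continuous, has period $k$, and is quadratic between consecutive integers. Its mean is computed in Appendix~\ref{app:mean}.

\begin{lemma}\label{lem:mean}
$\frac1k\int_0^kq(s)\,ds=Q(k,b)$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:general}.}
We first prove admissibility. By Lemma~\ref{lem:basic}(b), we may fix $U$. For $u\in\R^n$, define $S_u:\Z\to\R$ by $S_u(t)=\sum_{i\in[n],\,i\le t-U}u_i$. Let $R_\ell$ be the linear map for which the restriction of $A^\ell S_u$ to $I_\ell$ equals $T_{|I_\ell|}R_\ell u$.

The sequence $S_{e_i}$ is nondecreasing with values in $[0,1]$, and $A$ preserves this property. So $R_\ell e_i$ is nonnegative with sum at most $1$, which gives $\|R_\ell u\|_1\le\|u\|_1$ for all $u$. Identity \eqref{eq:pyramid} for $y=S_u$ at the points $t+U$ reads
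\[
T_n=\sum_{\ell=0}^hL_\ell T_{|I_\ell|}R_\ell,
\]
where $L_\ell$ is the linear map applied to $W^{(\ell)}$ inside the brackets of \eqref{eq:Z}. Lemma~\ref{lem:tube} and Lemma~\ref{lem:basic}(c) with $\lambda=h+1$ show that $Z$ is admissible.

Now fix $t$. Given $U$, the terms of \eqref{eq:Z} are independent and centered. The last one is a convex combination of the three entries of $W^{(h)}$, so its variance is $O_b(1)$. For $\ell<h$, term $\ell$ has conditional variance $q((t+U)/k^\ell)$. Since $t+U$ is uniform modulo $k^{\ell+1}$, the expectation of this variance is the trapezoidal rule with mesh $k^{-\ell}$ for the mean of $q$. By Lemma~\ref{lem:mean}, it equals $Q(k,b)+O_{k,b}(k^{-2\ell})$. Summing over $\ell$ yields
\[
\E Z_t^2\le(h+1)^2\big(h\,Q(k,b)+O_{k,b}(1)\big).
\]
Substituting $h=\log_2n/\log_2k+O(1)$ completes the proof.\qed

\paragraph{Remark on the construction.}
The recursion for $f$ is the play operator from the theory of hysteresis \cite{kp}, and $\sum_j|f_j-f_{j-1}|$ is a form of the truncated variation of $W$ \cite{loch}. Identity \eqref{eq:pyramid} is a Laplacian pyramid in the sense of Burt and Adelson \cite{ba}. We are not aware of an earlier use of the play operator to generate private noise.

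\subsection{Explicit parameters}

For large $k$ and $b$, we have $Q(k,b)\approx\frac{37k}{144b}+\frac{2b^2}{9}$. The best $b$ has order $k^{1/3}$, which gives $Q=\Theta(k^{2/3})$. For $k=75$ and $b=7/2$, formula \eqref{eq:alphamu} gives $\alpha_{75}<9.47$ and $\mu_{75}<0.6556$. Since $\log_275>6.228$,
\begin{equation}\label{eq:numbers}
\frac{Q(75,7/2)}{\log_2^375}<\frac{\frac47\cdot9.47+\frac{335}{84}\cdot0.6556}{6.228^3}<\frac{8.027}{241.57}<0.0333 .
\end{equation}
Together with Theorem~\ref{thm:general} and Lemma~\ref{lem:basic}(a), this proves the privacy and error claims of Theorem~\ref{thm:main}.

\begin{table}[ht]
\caption{The constant in Theorem~\ref{thm:general} for three parameter choices, rounded up.}
\label{tab:parameters}
\centering
\begin{tabular}{cccccc}
\toprule
$k$ & $b$ & $\alpha_k$ & $\mu_k$ & $Q(k,b)$ & $Q(k,b)/\log_2^3k$\\
\midrule
$15$ & $1$ & $1.7637$ & $0.6112$ & $3.5274$ & $0.0592$\\
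$27$ & $5/2$ & $3.3039$ & $0.6359$ & $3.8830$ & $0.0362$\\
$75$ & $7/2$ & $9.4694$ & $0.6556$ & $8.0256$ & $0.0333$\\
\bottomrule
\end{tabular}
\end{table}

When $b=1$ and $U$ is fixed, the noise is a linear image of independent Laplace variables, and the construction is an ordinary matrix mechanism. Some value of $U$ has mean squared error no larger than the average over $U$. The first row of Table~\ref{tab:parameters} therefore improves the MeanSE constant of \cite{ak} from $0.0710$ to $0.0592$ even within the class of Laplace matrix mechanisms.

\section{Memory efficient noise generation}\label{sec:algorithm}

We count arithmetic operations on real numbers, as well as uniform and exponential samples, at unit cost. One step of tube noise then takes $O(1)$ time and needs only the current center $f$.

Define $\eta_h=W^{(h)}$. For $\ell<h$ and $t^-_\ell\le i\le t^+_\ell$, define
\begin{equation}\label{eq:recursion}
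\eta_\ell(i)=W^{(\ell)}(i)+\widetilde{d_\ell}(i/k),\qquad\text{where}\quad d_\ell=\eta_{\ell+1}-AW^{(\ell)}.
\end{equation}
Then $\widetilde{\eta_\ell}(s)=(\D W^{(\ell)})(s)+\widetilde{\eta_{\ell+1}}(s/k)$ on $[t^-_\ell,t^+_\ell]$, because both sides agree at the integers and are linear between them. Unrolling this relation gives $Z_t=(h+1)\eta_0(t+U)$.

Algorithm~\ref{alg:noise} evaluates \eqref{eq:recursion} lazily. The mechanism draws $U$, starts \texttt{Noise}$(0)$, and at time $t$ adds $(h+1)/\epsilon$ times the next streamed value to the exact running sum.

\begin{algorithm}[ht]
\DontPrintSemicolon
\eIf{$\ell=h$}{sample $W^{(h)}$ and stream its entries $t^-_h,\ldots,t^+_h$\;}{
$G\gets\texttt{Noise}(\ell+1)$\;
\For{$j=t^-_{\ell+1},\ldots,t^+_{\ell+1}$}{
sample the next block $W^{(\ell)}(kj-r),\ldots,W^{(\ell)}(kj+r)$\;
$d_\ell(j)\gets\mathrm{next}(G)-(AW^{(\ell)})(j)$\;
\For{$i\in[t^-_\ell,t^+_\ell]$ with $k(j-1)<i\le kj$, in increasing order}{stream $W^{(\ell)}(i)+\widetilde{d_\ell}(i/k)$\;}
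discard block $j-1$ and $d_\ell(j-1)$\;
}}
\caption{\texttt{Noise}$(\ell)$, which streams $\eta_\ell(t^-_\ell),\ldots,\eta_\ell(t^+_\ell)$}
\label{alg:noise}
\end{algorithm}

\begin{theorem}
The mechanism uses $O(kh)$ space and $O(n+kh)$ time. For $k=75$, these are $O(\log n)$ and $O(n)$.
\end{theorem}

\begin{proof}
We have $kt^-_{\ell+1}\le t^-_\ell$ and $t^+_\ell\le kt^+_{\ell+1}$, so the loops reach every required index. An index $i$ handled in round $j$ needs only blocks $j-1,j$ and the values $d_\ell(j-1),d_\ell(j)$. In the first round, the only possible index is $i=kj$, which needs nothing from round $j-1$. Hence each of the $h+1$ levels stores $O(k)$ numbers. Level $\ell$ takes time $O(|I_\ell|)$, and $|I_\ell|\le n/k^\ell+3k$. Summing over $\ell$ gives the time bound.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Lower bound for admissible noise}\label{sec:lower}

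We now bound the error of admissible noise from below. Section~\ref{sec:sharp} transfers the bound to all mechanisms.

\begin{theorem}\label{thm:lower}
For $m\ge2$, we have $\displaystyle\amean(m)\ge\frac{\log^3m}{8\pi^2}-O(\log^2m)$.
\end{theorem}

The idea is to add a step at a random location. Admissibility limits the information that the result carries about this location. The Hardy--Stein identity, which we derive from Green's formula (see, e.g., \cite{garnett}), expresses that information as an integral over positions and scales. At each position and scale, a linear estimator bounds the integrand from below.

\begin{proof}
Let $Z\in\R^m$ be admissible and centered, with $\sigma^2:=\frac1m\E\|Z\|_2^2<\infty$. Let $J$ be uniform on $[0,1)$ and independent of $Z$, and let $J'=\lfloor mJ\rfloor/m$. For $\kappa>0$, put
\[
Y=Z+\kappa T_me_{mJ'+1},\qquad \zeta=e^{2\pi iJ},\qquad \zeta'=e^{2\pi iJ'}.
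\]

\underline{Step 1: the information is at most $\kappa$.}
By admissibility, the law $P_{Y|J}$ has density at most $e^\kappa$ with respect to the law $P_Z$. Let $\rho$ be the conditional density of $J$ given $Y$; it is a step function on $[0,1)$. The mutual information satisfies
\begin{equation}\label{eq:info}
\E\int_0^1\rho\log\rho=I(J;Y)\le\E\,\mathrm{KL}(P_{Y|J}\,\|\,P_Z)\le\kappa .
\end{equation}

\underline{Step 2: decomposition over scales.}
For $|z|<1$, let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ be the Poisson kernel, and put $u(z)=\E[P_z(\zeta)\mid Y]$. This is the harmonic extension of $\rho$ to the unit disc. It is positive, and $u(0)=1$.

Write $\partial=\partial/\partial z$. Harmonicity gives $\Delta(u\log u)=|\nabla u|^2/u=4|\partial u|^2/u$. By Green's formula, for $R<1$,
\[
\int_0^1(u\log u)(Re^{2\pi i\theta})\,d\theta=\frac2\pi\int_{|z|<R}\frac{|\partial u|^2}{u}\log\frac R{|z|}\,d^2z .
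\]
By Jensen's inequality, the left-hand side is at most $\int_0^1\rho\log\rho$. Let $R\to1$ and use \eqref{eq:info}. With $d\lambda=\frac2\pi\log\frac1{|z|}\,d^2z$, we get
\begin{equation}\label{eq:hs}
\int_{|z|<1}\E\frac{|\partial u|^2}{u}\,d\lambda\le\kappa .
\end{equation}

\underline{Step 3: a linear estimator.}
Fix $z$, and let
\[
g_z(\zeta)=\partial\log P_z(\zeta)=\frac1{\zeta-z}-\frac{\bar z}{1-|z|^2}=\frac{1-\bar z\zeta}{(\zeta-z)(1-|z|^2)} .
\]
On the unit circle, $g_z$ has constant modulus $(1-|z|^2)^{-1}$. We have $\partial u=\E[P_z(\zeta)g_z(\zeta)\mid Y]$ and $\E P_z(\zeta)=1$. For every square-integrable complex function $F$ of $Y$, the inequality $|\partial u|^2/u\ge2\operatorname{Re}(\bar F\partial u)-u|F|^2$ therefore gives
\begin{equation}\label{eq:estimator}
\E\frac{|\partial u|^2}{u}\ge\frac1{(1-|z|^2)^2}-\E\big[P_z(\zeta)\,|g_z(\zeta)-F|^2\big].
\end{equation}

To choose $F$, regard $Y$ as the step function $Y(t)=Y_{\lceil mt\rceil}$ on $(0,1]$, and likewise for $Z$. Then $Y(t)=Z(t)+\kappa\mathbf 1\{t>J'\}$. For $j\ge1$, the Fourier coefficients $\widehat Y_j=\int_0^1Y(t)e^{-2\pi ijt}\,dt$ satisfy
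\[
1+\frac{2\pi ij}{\kappa}\widehat Y_j=(\zeta')^{-j}+\frac{2\pi ij}{\kappa}\widehat Z_j .
\]
Put $\Phi(z)=\sum_{j\ge1}\widehat Z_jz^j$. Since $\sum_{j\ge1}(\zeta')^{-j}z^{j-1}=1/(\zeta'-z)$, we may take
\[
F=\frac12\left[\sum_{j\ge1}\Big(1+\frac{2\pi ij}{\kappa}\widehat Y_j\Big)z^{j-1}-\frac{\bar z}{1-|z|^2}\right]
=\frac12g_z(\zeta')+\frac{\pi i}{\kappa}\Phi'(z).
\]
As $g_z(\zeta)$ and $g_z(\zeta')$ have the same modulus,
\[
\Big|g_z(\zeta)-\frac12g_z(\zeta')\Big|^2=\frac1{4(1-|z|^2)^2}+\frac12|g_z(\zeta)-g_z(\zeta')|^2 .
\]
Moreover,
\[
|g_z(\zeta)-g_z(\zeta')|=\frac{|\zeta-\zeta'|}{|\zeta-z|\,|\zeta'-z|}\le\frac{2\pi}{m(1-|z|)^2}.
\]
The variable $\Phi'(z)$ is centered and independent of $J$, so the cross term in \eqref{eq:estimator} vanishes. We obtain
\begin{equation}\label{eq:pointwise}
\E\frac{|\partial u|^2}{u}\ge\frac3{4(1-|z|^2)^2}-\frac{2\pi^2}{m^2(1-|z|)^4}-\frac{\pi^2}{\kappa^2}\E|\Phi'(z)|^2 .
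\end{equation}

\underline{Step 4: integration.}
We integrate \eqref{eq:pointwise} against $\lambda$ over $|z|\le1-1/m$. The radial density of $\lambda$ at radius $s$ is $4s\log(1/s)$. It equals $4(1-s)+O((1-s)^2)$ and is at most $4(1-s)$. Hence the first term integrates to $\frac34\log m+O(1)$, and the second to $O(1)$. For the third, $\int_0^1s^{2j-1}\log(1/s)\,ds=1/(4j^2)$ and Parseval's identity for the real function $Z$ give
\[
\int_{|z|<1}|\Phi'|^2\,d\lambda=\sum_{j\ge1}|\widehat Z_j|^2\le\frac1{2m}\|Z\|_2^2 .
\]
The integrand in \eqref{eq:hs} is nonnegative, so
\[
\kappa\ge\frac34\log m-O(1)-\frac{\pi^2\sigma^2}{2\kappa^2},
\]
where the $O(1)$ term is an absolute constant. Taking $\kappa=\frac12\log m$ yields $\sigma^2\ge\frac{\log^2m}{2\pi^2}\big(\frac14\log m-O(1)\big)$.
\end{proof}

\section{The optimal constant}\label{sec:sharp}

Two reductions remain. The first lifts admissible noise from a fixed dimension to all dimensions without losing in the constant. It combines the standard tree recursion (compare \cite{dvijotham,ak}) with a random shift.

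\begin{lemma}\label{lem:limit}
As $n\to\infty$, both $\amean(n)/\log_2^3n$ and $\amax(n)/\log_2^3n$ converge to $\Cs$.
\end{lemma}

\begin{proof}
By definition, $\Cs\log_2^3n\le\amean(n)\le\amax(n)$. It is thus enough to prove, for each fixed $m\ge2$, that
\begin{equation}\label{eq:lift}
\limsup_{n\to\infty}\frac{\amax(n)}{\log_2^3n}\le\frac{\amean(m)}{\log_2^3m}.
\end{equation}
Choose a centered admissible $V\in\R^m$ with $\frac1m\E\|V\|_2^2\le\amean(m)+1/n$. Let $h$ be the least integer with $m^h\ge2n\log_2n$. Consider the complete $m$-ary tree with leaves $0,\ldots,m^h-1$, and let $U$ be uniform on $\{0,\ldots,m^h-n-1\}$. Given $u\in\R^n$, place $u_i$ at leaf $U+i-1$ and zero at the other leaves.

For an internal node $v$, let $R_vu\in\R^m$ list the sums below its children. Then $\sum_v\|R_vu\|_1\le h\|u\|_1$. Let $v_1,\ldots,v_h$ be the ancestors of leaf $U+t$, starting at the root, and let $d_1,\ldots,d_h$ be the corresponding base-$m$ digits of $U+t$. Reading coordinate $0$ of any vector as zero, we have
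\[
(T_nu)_t=\sum_{\ell=1}^h(T_mR_{v_\ell}u)_{d_\ell}.
\]
Give each internal node an independent copy $V^{(v)}$ of $V$. By Lemma~\ref{lem:basic}(b) and (c), the vector with entries $Z_t=h\sum_\ell V^{(v_\ell)}_{d_\ell}$ is admissible.

Given $U$, the second moment of $Z_t$ is $h^2\sum_\ell\E V_{d_\ell}^2$. Its average over all $m^h$ leaves is at most $h^3(\amean(m)+1/n)$. The leaf $U+t$ is uniform on a set of $m^h-n$ leaves, so
\[
\E Z_t^2\le\frac{m^h}{m^h-n}\,h^3\big(\amean(m)+1/n\big).
\]
Since $n/m^h\to0$ and $h\sim\log_2n/\log_2m$, this proves \eqref{eq:lift}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:bracket}.}
By Lemma~\ref{lem:limit}, the lower bound follows from Theorem~\ref{thm:lower}, and the upper bound from Theorem~\ref{thm:general} and \eqref{eq:numbers}.\qed

\medskip
The second reduction extracts admissible noise from an arbitrary mechanism. Such a mechanism may depend on its input in any way, is defined only on binary streams, and protects only integer changes. We remove these three differences while losing only a factor close to $1$. Averaging over a wide prior to obtain input-independent noise is a known technique \cite{bdkt}, and \cite{bdl} also reduces to input-independent noise. We pass from integer to real changes by Gaussian smoothing.

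\begin{lemma}\label{lem:extract}
Fix an integer $K\ge2$. Let $N=n\min\{1,\epsilon\}$ be sufficiently large in terms of $K$. There is an integer $m$ with $\Omega_K(N/\log N)\le m\le N$ such that every $\epsilon$-differentially private $\M$ on $\{0,1\}^n$ satisfies
\[
\frac{\sqrt{\amean(m)}}{1+2/K}\le\sqrt{\frac{K(m+1)}{(K-1)m}\,\epsilon^2\MeanSE(\M,n)}+\sqrt2K+(1+\log_2m)\sqrt{\frac{K\epsilon}2}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/K$, $B=\lceil\delta^{-1}\log N\rceil$, and $m=\lfloor n/(2BK)\rfloor$. Then $m\le N$. Since $B\le(1+K\log N)/\min\{1,\epsilon\}$, we also have $m=\Omega_K(N/\log N)$.

\underline{Step 1: integer inputs.}
For $x\in\Z^m$, let $\bar x$ be obtained by clipping each coordinate to $[-B,B]$. Encode $x$ as a binary stream of length $n$ that consists of $m$ blocks of length $2BK$, followed by zeros. Block $j$ starts with $\bar x_j+B$ ones and is otherwise zero. Changing one coordinate of $x$ by $1$ changes at most one bit.

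At each of the last $2B(K-1)$ positions of block $j$, the prefix sum equals $(T_m\bar x)_j+jB$. Let $\M'(x)_j$ be the average output of $\M$ at these positions, minus $jB$. By Jensen's inequality and $n<2BK(m+1)$,
\begin{equation}\label{eq:err1}
\frac1m\E\|\M'(x)-T_m\bar x\|_2^2\le\frac{n\MeanSE(\M,n)}{2B(K-1)m}\le\frac{K(m+1)}{(K-1)m}\MeanSE(\M,n).
\end{equation}

\underline{Step 2: input-independent noise.}
Draw $X\in\Z^m$ with probabilities $w(x)\propto e^{-\delta\|x\|_1}$, and let $V=\M'(X)-T_mX$. For every $i$ and every Borel set $E$, a change of the summation variable gives
\begin{equation}\label{eq:integer}
\Pr[V\pm T_me_i\in E]=\sum_xw(x\pm e_i)\Pr[\M'(x\pm e_i)-T_mx\in E]\le e^{\delta+\epsilon}\Pr[V\in E].
\end{equation}
The coordinates of $X-\bar X$ are independent and centered. Also, $\E X_1^2=1/(2\sinh^2(\delta/2))\le2/\delta^2$. Using $e^{-\delta B}\le1/N\le1/m$, we get
\begin{equation}\label{eq:err2}
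\frac1m\E\|T_m(X-\bar X)\|_2^2\le m\,\E(|X_1|-B)_+^2=me^{-\delta B}\,\E X_1^2\le\frac2{\delta^2}.
\end{equation}

\underline{Step 3: real changes.}
Let $d=1+\lfloor\log_2m\rfloor$. Decomposing prefixes into dyadic intervals gives $T_m=LR$, where $L$ and $R$ are $0/1$ matrices with at most $d$ ones in each row of $L$ and in each column of $R$. Let $G$ be a centered Gaussian vector, independent of $V$, with covariance $\Sigma=\frac d{2\delta}LL^\top$. This matrix is invertible because $L$ has rank $m$. We have
\begin{equation}\label{eq:err3}
\frac1m\E\|G\|_2^2\le\frac{d^2}{2\delta}.
\end{equation}
Fix a column $v=T_me_i=LRe_i$. Since $L^\top(LL^\top)^{-1}L$ is an orthogonal projection,
\[
v^\top\Sigma^{-1}v\le\frac{2\delta}d\|Re_i\|_2^2\le2\delta .
\]

The vector $V+G$ has the smooth positive density $p(z)=\E\varphi(z-V)$, where $\varphi$ is the density of $G$. Fix $z$, and let $\phi(s)=\log p(z+sv)$. By \eqref{eq:integer}, $\phi(\pm1)-\phi(0)\le\epsilon+\delta$.

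The function $\phi(s)+\frac12s^2v^\top\Sigma^{-1}v$ is the logarithm of a mixture of exponentials of affine functions of $s$, so it is convex. Hence $\phi(s)+\delta s^2$ is convex too, and it lies above its tangent at $0$. Evaluating at $s=\pm1$ gives
\[
\pm\phi'(0)\le\phi(\pm1)+\delta-\phi(0)\le\epsilon+2\delta .
\]
This holds for all $z$ and $i$. By Lemma~\ref{lem:basic}(b), the vector $(\epsilon+2\delta)(V+G)$ is admissible. Finally,
\[
V+G=(\M'(X)-T_m\bar X)-T_m(X-\bar X)+G .
\]
Minkowski's inequality with \eqref{eq:err1}, \eqref{eq:err2}, and \eqref{eq:err3} gives the claimed bound.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sharp}.}
The assumptions imply $N\to\infty$ and $\epsilon=o(\log N)$. Fix $K$ and apply Lemma~\ref{lem:extract}. We have $\log m\sim\log N$, and the last two terms of its bound are $o(\log^{3/2}N)$. By Lemma~\ref{lem:limit},
\[
\liminf_{n\to\infty}\frac{\epsilon^2\inf_\M\MeanSE(\M,n)}{\log_2^3N}\ge\frac{K-1}{K(1+2/K)^2}\,\Cs .
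\]
Letting $K\to\infty$ proves the lower bound for MeanSE, and hence for MaxSE.

For the upper bound, we group the stream into blocks of length $\beta=\lceil1/\epsilon\rceil$, as in \cite{hl}. There are $n'=\lfloor n/\beta\rfloor=\Theta(N)$ complete blocks. By Lemma~\ref{lem:limit}, there is a centered admissible $Z\in\R^{n'}$ with $\max_j\E Z_j^2\le(\Cs+o(1))\log_2^3N$. At time $t$, let $j=\lfloor t/\beta\rfloor$ and output $(T_nx)_{\beta j}+Z_j/\epsilon$, or $0$ if $j=0$.

This mechanism is online. It is $\epsilon$-differentially private, because one bit changes the vector of block sums by at most $1$ in $\ell_1$. Its bias is at most $\beta-1<1/\epsilon$. Its MaxSE, and hence its MeanSE, is therefore at most $(\Cs+o(1))\epsilon^{-2}\log_2^3N$.\qed

\appendix

\section{The variance of one level (Lemma~\ref{lem:mean})}\label{app:mean}

Let $s\in[0,k]$ and $\theta=s/k$, and write $\operatorname{av}$ for the average over $s$. Let $\delta_s$ be the probability vector with $\langle\delta_s,y\rangle=\widetilde y(s)$. Let $\omega_0$ and $\omega_1$ be the uniform distributions on $\{-r,\ldots,r\}$ and $\{k-r,\ldots,k+r\}$. Then
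\[
\nu_s=\delta_s-\tau_s,\qquad\text{where}\quad\tau_s=(1-\theta)\omega_0+\theta\omega_1 .
\]
Define the bilinear form $d(p,p')=\sum_{i,j}p_ip'_j|i-j|$. By Lemma~\ref{lem:var} and \eqref{eq:Q}, it suffices to show that
\[
\operatorname{av}\big(-\tfrac12d(\nu_s,\nu_s)\big)=\alpha_k\qquad\text{and}\qquad\operatorname{av}\|\nu_s\|_2^2=\mu_k .
\]

\underline{The random walk term.}
Let $X,X'$ be independent with law $\omega_0$. The formulas for power sums give
\[
\E X^2=\frac{k^2-1}{12},\qquad\E|X|^3=\frac{(k^2-1)^2}{32k},\qquad\E|X-X'|=\frac{k^2-1}{3k}.
\]
If $\{s\}$ is the fractional part of $s$, then $d(\delta_s,\delta_s)=2\{s\}(1-\{s\})$, whose average is $1/3$. Since $d(\omega_0,\omega_1)=k$,
\[
\operatorname{av}d(\tau_s,\tau_s)=\frac23\cdot\frac{k^2-1}{3k}+\frac k3 .
\]
The function $s\mapsto|s-X|$ is linear between consecutive integers, so $d(\delta_s,\omega_0)=\E|s-X|=s+2\E(X-s)_+$. By the symmetry $s\mapsto k-s$,
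\[
\operatorname{av}d(\delta_s,\tau_s)=\frac2k\int_0^k\Big(1-\frac sk\Big)\big(s+2\E(X-s)_+\big)\,ds=\frac k3+\frac{\E X^2}k-\frac{\E|X|^3}{3k^2}.
\]
Combining the three averages,
\[
\operatorname{av}\big(-\tfrac12d(\nu_s,\nu_s)\big)=-\frac16+\left(\frac k3+\frac{k^2-1}{12k}-\frac{(k^2-1)^2}{96k^3}\right)-\left(\frac{k^2-1}{9k}+\frac k6\right)=\alpha_k .
\]

\underline{The white noise term.}
We have $\operatorname{av}\|\delta_s\|_2^2=2/3$ and $\operatorname{av}\|\tau_s\|_2^2=2/(3k)$. Let $H$ be uniform on the real interval $[r,r+1]$, so that $\E H=k/2$ and $\E H^2=k^2/4+1/12$. Then $\langle\delta_s,\omega_0\rangle=\Pr[H>s]/k$. By the same symmetry,
\[
\operatorname{av}\langle\delta_s,\tau_s\rangle=\frac2{k^2}\int_0^k\Big(1-\frac sk\Big)\Pr[H>s]\,ds=\frac2{k^2}\Big(\E H-\frac{\E H^2}{2k}\Big)=\frac3{4k}-\frac1{12k^3}.
\]
Hence $\operatorname{av}\|\nu_s\|_2^2=\frac23+\frac2{3k}-\frac3{2k}+\frac1{6k^3}=\mu_k$.\qed

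\end{document}
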